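\documentclass{article}
\usepackage{amssymb,amsmath}
\newtheorem{rem}{Remark}[section]
\newtheorem{ex}{Example}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\pa}{\partial}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\cM}{{\cal M}}
\newcommand{\cR}{{\cal R}}
\newcommand{\cC}{{\cal C}}
\newcommand{\cG}{{\cal G}}
\newenvironment{proof}{\noindent{\bf Proof.}}{\hfill$\Box$\medskip}

\title{First Integrals from Commuting Symmetries:\\ Darboux-Koenigs Metrics in Higher Dimension and Degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The Darboux-Koenigs metrics are super-integrable surfaces with one Killing vector. A natural analogue in dimension $n$ is a metric with $n-1$ commuting Killing vectors. For every $n\ge 3$ we find {\em all} analytic Riemannian metrics of this type whose geodesic flow has $2n-1$ independent polynomial integrals, with no bound on the degree and no assumption of conformal flatness. Apart from constant curvature there are exactly two families, which we give in closed form, together with their integrals. The first is conformally flat and includes extensions of the metrics $D_1$ and $D_2$ and of a metric with cubic integrals. The second is anisotropic and has no 2 dimensional counterpart. It includes complete metrics on $\R^3$ whose first non-trivial integral has arbitrarily high degree.

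We also construct {\em quantum} versions of the simplest anisotropic cases.
\end{abstract}

\section{Introduction}

A geodesic flow in $n$ degrees of freedom is (maximally) {\em super-integrable} if it has $2n-1$ functionally independent integrals which are polynomial in the momenta (see the review \cite{MPW}). Constant curvature metrics have this property because of their Killing vectors. Any other example needs Killing tensors of higher rank, and the main difficulty of classification is that the rank is not known in advance.

In 2 dimensions much is known when there is one Killing vector. Quadratic integrals give the Darboux-Koenigs metrics $D_1,\dots,D_4$ \cite{Ko,KKMW}. The cubic case was classified by Matveev and Shevchishin \cite{MS}, the quartic case was studied by Novichkov \cite{No}, and Valent \cite{V1,V2} constructed families with integrals of every degree. Fordy \cite{F} rebuilt $D_1,\dots,D_4$ and Case 3 of \cite{MS} out of conformal symmetries, and proposed to extend the construction to higher dimensions. Fordy and Huang \cite{FH1,FH2} did so for conformally flat metrics in 3 dimensions, with quadratic integrals. Spherically symmetric extensions of the Darboux-Koenigs metrics appear in \cite{BEHR}. We know of no classification in dimension $n\ge3$ which allows both arbitrary degree and metrics which are not conformally flat (compare the survey \cite{BMMT}).

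Here we give such a classification for real analytic Riemannian metrics with $m=n-1$ commuting Killing vectors. Near a point where these are independent, take a geodesic orthogonal to their orbits, with arc length $r\in I$, and move it by their flows. The metric becomes $dr^2+\sum g_{ij}(r)dy_idy_j$, with kinetic energy
\be\label{H}
H=p^2+Q(r;J),\qquad p=p_r,\quad J=(p_{y_1},\dots,p_{y_m}),
\ee
where $Q$ is a positive definite quadratic form in $J$. All statements are local, and we shrink $I$ whenever convenient.

Let $\cG$ be the space of functions
\be\label{G}
G(u)=\mbox{polynomial in }u\;+\;\sum_{j=1}^{M}\sum_{k=1}^{k_j} g_{jk}\,(u-u_j)^{-k-\frac12},
\ee
with arbitrary $M\ge 0$, distinct $u_j\in\C$ and $g_{jk}\in\C$.

\begin{theorem}\label{main}
Let $n\ge3$. The Hamiltonian (\ref{H}) is super-integrable if and only if the metric has constant curvature or is of one of the following types, where $u(r)$ is a non-constant real function with inverse $r(u)$, and $Q_0,Q_1$ are real quadratic forms independent of $r$.
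\begin{itemize}
\item[(A)] $H=p^2+u\,Q_1(J)$, with $u\,r_u\in\cG$.
\item[(B)] $H=p^2+Q_0(J)+u\,Q_1(J)$, with $Q_0,Q_1$ linearly independent and $r(u)\in\cG$.
\end{itemize}
In both cases $H$, the $J_i$ and the components of $D\eta$, given by (\ref{eta}) and (\ref{D}), are $2n-1$ independent polynomial integrals.
\end{theorem}

Thus, outside constant curvature, the inverse metric on the orbits must move along a {\em straight line}, and the only question is how that line is parametrised.

Several ingredients come from the 2 dimensional theory. The decomposition of integrals under the Killing vectors is the device of \cite{MS}. Multiplying two exponential integrals, to get a polynomial in $H$ and $J$, is used in \cite{DMPS}. Profiles of the form (\ref{G}), and a recursion like (\ref{rec}), were found for surfaces by Valent \cite{V1,V2}, so type (A) is the $n$ dimensional version of his metrics. Lemma \ref{span} is an argument of Kolchin-Ostrowski type \cite{Kol}. What is new here is the family (B) and the proof that the list is complete.

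In Section \ref{structure} we describe the structure of the integrals. Section \ref{line} treats the case in which $Q$ moves on a line, and Section \ref{conic} shows that any other case has constant curvature. In Section \ref{examples} we relate the result to conformal symmetries and bound the degree of the integrals from below. Section \ref{quantum} concerns the quantum case.

\section{The Metric and its First Integrals}\label{structure}

We write $E$ for the value of $H$, and put $W=E-Q=p^2$. The gradient in $J$ is $\nabla$, and a prime denotes the $r$-derivative of the coefficients of a polynomial. The flow is generated by
$$
X=\{\,\cdot\,,H\}=2p\,\pa_r-Q'\pa_p+\nabla Q\cdot\pa_y .
$$
If $Q'\equiv0$ the metric is flat, so we assume that $Q'\not\equiv0$. Integrals may be complex valued. We use the standard fact that the Killing tensors of a given rank are analytic and form a finite dimensional space, since they satisfy a linear system of finite type \cite{Wo}.

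Let $\cM$ be the field of meromorphic functions on $I$, let $\K=\C(E,J)$, and let $\cR$ be the ring of quotients $F/P$, with $F\in\cM[p,J]$ and $0\ne P\in\C[E,J]$. Each $F\in\cM[p,J]$ is uniquely $F_0+pN$, with $F_0,N\in\cM[E,J]$, and
$$
XF_0=2pF_0',\qquad X(pN)=2WN'-Q'N .
$$
Expanding $N=\sum N_kW^k$ and $\omega=\sum\omega_kW^k$, and using any coordinate $x$ on $I$, the equation $X(pN)=\omega$ becomes
\be\label{rec}
(2k+1)\,Q_x\,N_k=2\,\pa_xN_{k-1}-r_x\,\omega_k,\qquad N_{-1}=0 .
\ee
In particular $\omega=0$ implies $N=0$. Hence the integrals in $\cM[p,J]$ are just $\C[E,J]$, and those in $\cR$ are just $\K$.

\subsection{Two Types of Integral}

We call $\mu\in\C^m$ a {\em weight} if there is an integral $e^{\mu\cdot y}F$ with $0\ne F\in\cM[p,J]$. The set of weights is $\Lambda$. Writing $F^-(r,p,J)=F(r,-p,J)$, the symmetry $(p,y)\mapsto(-p,-y)$ shows that $e^{-\mu\cdot y}F^-$ is also an integral, so
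\be\label{P}
FF^-=P(E,J)\in\C[E,J].
\ee
Let $\cC\subset\K^m$ be the $\K$-subspace of vectors $c$ such that $c\cdot\nabla Q=X(pN)$ for some $pN\in\cR$, odd in $p$. Each such $c$ gives a rational integral $\eta_c=c\cdot y-pN$.

On the curve $p^2=W$, with $E$ and $J$ fixed, the vector valued differential $\theta=\nabla Q\,dr/(2p)$ satisfies
\be\label{theta}
c\cdot\theta=d(pN),\qquad \mu\cdot\theta=-d\log F=d\log F^- .
\ee

\begin{lemma}\label{span}
Every polynomial integral is a sum of terms $e^{\mu\cdot y}F\,\Psi$, where $e^{\mu\cdot y}F$ is as above and $\Psi$ is a polynomial over $\K$ in the $\eta_c$. If $H$ is super-integrable, then $\Lambda\cup\cC$ spans $\K^m$.
\end{lemma}

\begin{proof}
The $\pa_{y_i}$ are commuting operators on the integrals of each degree. Hence every integral is a sum of integrals $e^{\mu\cdot y}\Phi$, with $\Phi$ polynomial in $y$. Differentiating $\Phi$ in $y$ we reach an integral $e^{\mu\cdot y}F$ with $F\neq0$ independent of $y$. Then $\Psi=\Phi/F=\Phi F^-/P$ is an integral in $\cR[y]$.

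Complete a basis $c_1,\dots,c_s$ of $\cC$ to a basis $c_1,\dots,c_m$ of $\K^m$. Expand $\Psi$ in powers of $\eta_{c_1},\dots,\eta_{c_s}$, with coefficients in $\cR[c_{s+1}\cdot y,\dots,c_m\cdot y]$. Since $X$ preserves this ring, each coefficient is an integral. If one of them depended on $y$, differentiation would give an integral $\sum_{i>s}b_i\,c_i\cdot y+B$, with $B\in\cR$ and the $b_i$ not all zero. The $b_i$ are integrals, so lie in $\K$. Since $X$ reverses parity in $p$ on $\cR$, the odd part of $B$ shows that $\sum_{i>s} b_ic_i\in\cC$, which is false. So the coefficients lie in $\K$.

If $0\ne v\in\K^m$ annihilates $\Lambda\cup\cC$, then both $X$ and $v\cdot\pa_y$ annihilate every polynomial integral, so at most $2n-2$ of these are independent.
\end{proof}

\subsection{The Exponential Integrals}

For a weight $\mu\ne0$ we always take $F$ homogeneous in the momenta and of least degree. Then $P$ is homogeneous, with $E$ counted as having degree 2. The two highest powers of $p$ in the equation $XF=-(\mu\cdot\nabla Q)F$, together with (\ref{P}), give, for generic fixed $J$,
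\be\label{xi}
F=a(J)\prod_i(p-\xi_i),\qquad \xi_i^2=e_i-Q,\qquad \mu\cdot\nabla Q=2\sum_i\xi_i',
\ee
where the $e_i$ are roots of $P(\,\cdot\,,J)$. Since $\mu\cdot\nabla Q\neq0$, the product is not empty.

An irreducible factor $\Sigma\in\C[E,J]$ of one of these $P$ (taken up to a scalar) will be called {\em critical}. We put $\Sigma_Q=\Sigma(Q,J)\in\cM[J]$. This is homogeneous of positive degree, and is non-zero because $Q$ depends on $r$.

An irreducible homogeneous $\phi\in\cM[J]$ is {\em fixed} if it is proportional to an element of $\C[J]$, and {\em moving} otherwise. A polynomial irreducible over $\C$ remains irreducible over $\cM$, so a moving $\phi$ divides no non-zero element of $\C[J]$. Normalising one coefficient of $\phi$ to be $1$, we see that a moving $\phi$ does not divide $\phi'$.

\begin{lemma}\label{factors}
Let $\Sigma$ be critical.
\begin{itemize}
\item[(i)] $\Sigma$ involves $E$, and $\Sigma_Q$ is the leading coefficient of $\Sigma$ in $E$ times a square in $\cM(J)$.
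\item[(ii)] Every irreducible factor of $\Sigma_Q$ divides $Q'$. A moving one has multiplicity $2$ in $\Sigma_Q$ and $1$ in $Q'$, and occurs for no other critical polynomial.
\end{itemize}
\end{lemma}

\begin{proof}
(i) With $F=F_0+pN$ we have $P=F_0^2-WN^2$. If $\Sigma$ divided $N$ it would divide $F$, contrary to minimality. So $W=E-Q$ is a square in the field of fractions of $\cM[E,J]/(\Sigma)$. This is impossible if $\Sigma$ does not involve $E$. Taking the norm down to $\cM(J)$ gives the second statement.

(ii) Let $\phi$ be a fixed factor. By (i) it does not divide $\Sigma$. For generic $J$ on $\phi=0$, the value $Q(r;J)$ is therefore one of the finitely many roots of $\Sigma(\,\cdot\,,J)$, so is constant in $r$. Hence $\phi$ divides $Q'$.

Let $\phi$ be moving, with multiplicity $k$. By (i), $k$ is even. The ideal $(\Sigma,\pa_E\Sigma)$ contains a non-zero element of $\C[J]$, so $\phi$ does not divide $(\pa_E\Sigma)(Q,J)$. From $(\Sigma_Q)'=(\pa_E\Sigma)(Q,J)\,Q'$ we see that $\phi$ has multiplicity $k-1$ in $Q'$. Since $Q'$ is quadratic, $k=2$. The last statement follows by taking the resultant of two critical polynomials.
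\end{proof}

\subsection{Circular Orbits}

The zeros of $Q'$ correspond to (complex) geodesics with constant $r$. We now compute a period near such a geodesic, in the spirit of Bertrand's theorem.

\begin{lemma}\label{circ}
If $H$ is super-integrable, then every moving factor $\phi$ of $Q'$ divides $\Sigma_Q$ for some critical $\Sigma$.
\end{lemma}

\begin{proof}
By Lemma \ref{span}, $\K^m$ has a basis consisting of weights $\mu_a$, with polynomials $F_a$, and vectors $c_b\in\cC$. We scale the $c_b$ so that they and the corresponding $N_b$ are polynomial. Let $\delta(E,J)$ be the determinant of this basis. Since $F_a(r,0,J)^2=P_a(Q,J)$, it suffices to show that $\phi$ divides some $F_a(r,0,J)$.

Suppose it does not. Since $\phi$ is prime and moving, there is a point $(r_0,J_0)\in I\times\C^m$, at which all coefficients are analytic and $\phi=0$, such that
$$
F_a(r_0,0,J_0)\ne0\;\mbox{ for all }a,\qquad \delta(\,\cdot\,,J_0)\not\equiv0,\qquad Q'(\,\cdot\,;J_0)\not\equiv0 .
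$$
Fix $J=J_0$. In a holomorphic coordinate $\zeta$, centred at $r_0$, we have $Q=e+\zeta^k$ with $k\ge2$. Take $E=e+s^k$, with $s>0$ small. The broken line from $\zeta=s$ through $0$ to $se^{2\pi i/k}$, traversed on one sheet of $p^2=s^k-\zeta^k$ and back on the other, is a closed loop. Let $\Omega$ be the integral of $\theta$ around it.

Each $\log F_a$ is single valued near $(r,p)=(r_0,0)$, so (\ref{theta}) gives $\mu_a\cdot\Omega=c_b\cdot\Omega=0$. Hence $\Omega=0$ for all small $s$. On the other hand,
$$
\Omega=\pm s^{1-\frac k2}\left(\big(1-e^{2\pi i/k}\big)\,r_\zeta(0)\int_0^1\frac{dt}{\sqrt{1-t^k}}\;\nabla Q(r_0;J_0)+O(s)\right),
$$
and $\nabla Q(r_0;J_0)\ne0$, because $Q$ is non-degenerate and $J_0\neq0$.
\end{proof}

\section{Geodesic Flows for which $Q$ Moves on a Line}\label{line}

If $Q'$ has no moving factor, then $Q=Q_0+u(r)Q_1$, with real forms $Q_0$ and $Q_1\ne0$. When these are proportional we shift $u$, so that $Q_0=0$. Putting
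$$
\epsilon=\frac{E-Q_0}{Q_1},\qquad {\cal L}\nu=2(\epsilon-u)\,\pa_u\nu-\nu,
$$
we have, for any function $\nu(u,\epsilon)$,
\be\label{XL}
X\left(\frac{p\,\nu}{Q_1}\right)=u'\,{\cal L}\nu .
\ee

\begin{lemma}\label{abel}
The equation ${\cal L}\nu=G(u)$ has a solution which is rational in $\epsilon$, with poles independent of $u$, if and only if $G\in\cG$. The solution $\nu[G]$ is linear in $G$ and is given by
\be\label{nu-pol}
\nu[G]=-\sum_{k\ge0}\frac{2^k}{(2k+1)!!}\,G^{(k)}(u)\,(\epsilon-u)^k\qquad\mbox{for polynomial }G,
\ee
\be\label{nu-pole}
\nu\big[(u-u_j)^{-k-\frac12}\big]=-\frac{2^{k-1}}{(2k-1)!!}\;\frac{\pa^{k-1}}{\pa u_j^{k-1}}\left(\frac{(u-u_j)^{-\frac12}}{\epsilon-u_j}\right),\qquad k\ge1 .
\ee
\end{lemma}

\begin{proof}
Formula (\ref{nu-pol}), and (\ref{nu-pole}) with $k=1$, are checked by substitution. The other cases follow by differentiating in $u_j$.

Conversely, expand $\nu$ in partial fractions in $\epsilon$. Consider a principal part $\sum_{l=1}^d\nu_l(u)(\epsilon-u_j)^{-l}$, and put $t=u-u_j$. Since $G$ has no pole in $\epsilon$,
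$$
(2t\pa_t+1)\nu_l=2\pa_t\nu_{l+1},\qquad \nu_{d+1}=0 .
$$
By descending induction, each $\nu_l$ is a linear combination of $t^{-1/2},t^{-3/2},\dots$. This part contributes $2\pa_t\nu_1\in\cG$ to $G$. For the polynomial part $\sum_{l=0}^d\nu_l(u)\epsilon^l$ we find $2\pa_u\nu_l=(2u\pa_u+1)\nu_{l+1}$, with $\nu_{d+1}=0$. So each $\nu_l$ is a polynomial, as is the contribution $-(2u\pa_u+1)\nu_0$.
\end{proof}

The powers $u^k$ and $(u-u_j)^{k+1/2}$ are linearly independent. A term $(u-u_j)^{-3/2}$ in $r_u$ produces a term $(u-u_j)^{-1/2}$ in $ur_u$. Hence
\be\label{equiv}
r_u\in\cG\;\mbox{ and }\;ur_u\in\cG\quad\Longleftrightarrow\quad r\in\cG .
\ee

\subsection{The Integrals for Types (A) and (B)}

By (\ref{XL}), and since $Xy=\nabla Q_0+u\nabla Q_1$, the $m$ components of
\be\label{eta}
\eta=y-\frac{p}{Q_1}\Big(\nu[r_u]\,\nabla Q_0+\nu[ur_u]\,\nabla Q_1\Big)
\ee
are integrals. For type (A) the term in $\nabla Q_0$ is absent. They become polynomial in the momenta on multiplication by
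\be\label{D}
D=Q_1^{\,d+1}\prod_j\,(H-Q_0-u_jQ_1)^{k_j}.
\ee
Here $d$ is the degree of the polynomial part of $ur_u$ (or $-1$ if there is none), and $u_j,k_j$ are the data (\ref{G}) of $ur_u$ for type (A), and of $r_u$ for type (B). Since $\pa(D\eta_i)/\pa y_l=D\delta_{il}$, the functions $H,J_i,D\eta_i$ are independent, and real integrals are obtained from their real and imaginary parts. Constant curvature metrics are also super-integrable, so the conditions of Theorem \ref{main} are sufficient.

From here to the end of Section \ref{conic} we assume that $H$ is super-integrable.

\subsection{The Case when $\Lambda=\{0\}$}

Here $\cC=\K^m$, by Lemma \ref{span}. If $Q_0=0$ we can choose $c$ with $c\cdot\nabla Q=u$. Fixing a generic $J$, equation (\ref{XL}) and Lemma \ref{abel} give $ur_u\in\cG$, which is type (A).

If $Q_0,Q_1$ are linearly independent, then $\nabla Q_0,\nabla Q_1$ are independent over $\K$. Indeed, $\nabla Q_0=h\nabla Q_1$ gives $Q_0=hQ_1$ by Euler's identity, and then $\nabla h=0$. So we can arrange both $c\cdot\nabla Q=1$ and $c\cdot\nabla Q=u$. Hence $r_u$ and $ur_u$ lie in $\cG$, and by (\ref{equiv}) we have type (B).

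\subsection{The Case when $\Lambda\ne\{0\}$}\label{flat}

Let $\Sigma$ be critical. By Lemma \ref{factors}, all factors of $\Sigma_Q$ are fixed, so $\Sigma(Q_0+uQ_1,J)=h(u)\Pi(J)$, with $h$ a non-constant polynomial. Taking a root $u_j$ of $h$, we see that $\Sigma=E-Q_0-u_jQ_1$. Then $\Sigma_Q=(u-u_j)Q_1$ is a square, so $Q_1$ has rank one. After a linear change of $y$ and an affine change of $u$,
$$
Q=uJ_1^2+J_2^2+\dots+J_m^2,\qquad \xi_i=\pm J_1\sqrt{u_i-u}.
$$
By (\ref{xi}), every weight is a multiple of $(1,0,\dots,0)$, and
\be\label{trig}
u\,r_u=\sum_j\kappa_j\,(u-u_j)^{-\frac12},
\ee
with distinct $u_j$ and constants $\kappa_j\ne0$.

Since $m\ge2$, Lemma \ref{span} gives a vector $c=(c_1,1,0,\dots,0)\in\cC$. By (\ref{rec}), with $x=u$, the corresponding $N$ is a combination of the $\sqrt{u-u_j}$, with coefficients rational in $u$. These square roots are independent over the rational functions, so the equation $X(pN)=c\cdot\nabla Q$ splits. Thus, for each $j$ and generic $(E,J)$,
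$$
\frac{(c_1J_1u+J_2)\,du}{u\,\sqrt{u-u_j}\;\,p}
$$
is the differential of an algebraic function. If $u_j\ne0$, it has a non-zero residue at $u=0$, which is impossible. So (\ref{trig}) reduces to $r_u=\kappa u^{-3/2}$, and $u$ is a multiple of $(r-r_0)^{-2}$. The metric is {\em flat}.

\section{Geodesic Flows for which $Q'$ has a Moving Factor}\label{conic}

In this remaining case $\Lambda\ne\{0\}$, by Lemma \ref{circ}. We first show that $Q$ moves on a conic, and then determine the parametrisation from residues.

\subsection{The Conic}

We claim that there are a function $h(r)\ne0$ and a polynomial $\Delta=\alpha E^2+\beta(J)E+\gamma(J)$, homogeneous of degree 4, such that
\be\label{Delta}
h(r)\,Q'^2=\Delta(Q,J),
\ee
and such that every $e_i$ in (\ref{xi}) is a root of $\Delta$.

If $Q'$ has no fixed factor, then every $\Sigma_Q$ has only moving factors. By Lemmas \ref{factors} and \ref{circ}, there are one or two critical polynomials, and we take $\Delta$ to be their product.

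Otherwise $Q=Q_0+\ell L$, where $\ell(J)$ and $L(r;J)$ are linear forms, with $\ell$ fixed and $L'$ moving. For critical $\Sigma$, write $\Sigma(Q_0+\ell s,J)=\ell^b\,\tilde\Sigma(s,J)$, with $\tilde\Sigma$ not divisible by $\ell$. Then $\tilde\Sigma$ is homogeneous and involves $s$. If $\ell$ divided $\tilde\Sigma(L,J)$, then $L$ would be independent of $r$ on $\ell=0$, and $L'$ would be fixed. So Lemma \ref{factors} gives $\tilde\Sigma(L,J)=hL'^2$. Hence $\Sigma$ is unique and $\tilde\Sigma$ is quadratic, and we take $\Delta=\ell^2\,\tilde\Sigma\big((E-Q_0)/\ell,J\big)$. This proves the claim.

With $dt=dr/\sqrt h$, differentiation of (\ref{Delta}) gives $Q_{tt}=\alpha Q+\frac12\beta$. So, for some complex quadratic forms $Q_0,Q_1,Q_2$, either
$$
Q=Q_0+e^{\sqrt\alpha\,t}Q_1+e^{-\sqrt\alpha\,t}Q_2,\qquad \Delta=\alpha\big((E-Q_0)^2-4Q_1Q_2\big),
$$
or
$$
Q=Q_0+tQ_1+t^2Q_2,\qquad \Delta=Q_1^2+4Q_2(E-Q_0).
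$$
Since $Q'$ has a moving factor, $Q_1$ and $Q_2$ are linearly independent. Thus $Q$ moves on a non-degenerate plane conic. This contains a real arc, so has a real parametrisation
$$
Q=\frac{q(x;J)}{\lambda(x)},\qquad w(x)=E\lambda(x)-q(x;J),
$$
with $q$ and $\lambda$ of degree at most 2 in $x$, and $\lambda>0$ on the arc. The three coefficients of $w$ span the same space as $E-Q_0,Q_1,Q_2$, so are algebraically independent. The discriminant of $w$ is proportional to $\Delta$.

It follows that $\xi_i=(a_ix+b_i)/\sqrt\lambda$, with $a_i,b_i$ independent of $x$. The last formula of (\ref{xi}) then gives
$$
r_x=\sqrt{\lambda}\,f(x),\qquad f\mbox{ a real rational function}.
$$
Under a M\"obius change of $x$, with denominator $cx+d$, the function $f$ acquires a factor proportional to $(cx+d)^{-3}$. We may therefore assume that $f$ has a zero of order exactly 3 at infinity and that $\lambda$ has degree 2. So $f$ has {\em at least three poles}, counted with multiplicity.

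\subsection{The Residues}

On the curve $z^2=w(x)$, where $z=p\sqrt\lambda$, we have
$$
\theta=\frac{f\,\nabla q\;dx}{2z}=-f\,\nabla z\;dx .
$$
For $c\in\cC$, the recursion (\ref{rec}) shows that $N/\sqrt\lambda$ is rational in $x$. So $pN$ is rational on the curve, and $c\cdot\theta$ has no residues. For a weight $\mu\neq0$, (\ref{theta}) and (\ref{xi}) give
$$
\mu\cdot\theta=\frac12\sum_i d\log\frac{a_ix+b_i+z}{a_ix+b_i-z},
$$
which has simple poles, with residues in $\frac12\mathbb{Z}$. Hence, for every $\mu$ in the complex span $V$ of $\Lambda$, the form $\mu\cdot\theta$ has simple poles with {\em constant} residues.

Let $x_i$ be a pole of $f$ of order $k$, and write $w=w_0+w_1(x-x_i)+w_2(x-x_i)^2$. Then
$$
\sigma_i={\rm Res}_{x_i}\,fz\,dx=\sqrt{w_0}\;\rho,
$$
where, by the binomial series, $\rho$ is a polynomial in $w_1/w_0$ and $w_2/w_0$, of degree exactly $k-1$ in $w_1$. The residue of $\theta$ is $-\nabla\sigma_i$. It is annihilated by $\cC$ and has constant products with the weights, so $\nabla\sigma_i\in\K^m$ by Lemma \ref{span}. There are two possibilities.
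\begin{itemize}
\item[(a)] $w_0$ is not a square in $\K$. Since $\nabla\sigma_i\in\sqrt{w_0}\,\K^m$, it vanishes. By homogeneity, $w_0\rho^2$ is then a non-zero constant multiple of $E$. So $w_0$ is a multiple of $E$ and $\rho$ is constant. Thus $q(x_i;J)\equiv0$ and the pole is {\em simple}.
\item[(b)] $w_0$ is a square. Then $\lambda(x_i)=0$ and $w_0=\ell_i(J)^2$, for a linear form $\ell_i\neq0$.
\end{itemize}
There are at most two poles of type (b). There is at most one of type (a), since otherwise $q$ would be a function of $x$ times a single quadratic form, and the coefficients of $w$ would be dependent.

\begin{lemma}
All poles of $f$ are simple.
\end{lemma}

\begin{proof}
Since $H$ is real, $V$ is spanned by real vectors. Let $\mu\in V$ be real and non-zero. The function $f\,\mu\cdot\nabla q$ vanishes at $x=\infty$, is regular at a pole of type (a), and has at most simple poles. Hence
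$$
f\,\mu\cdot\nabla q=\sum_{\rm type\;(b)}\frac{\kappa_i\,\ell_i(J)}{x-x_i},
$$
with constants $\kappa_i$. At a multiple pole $x_i$ of $f$ we must have $\mu\cdot\nabla q(x_i;J)\equiv0$, that is $\ell_i(\mu)=0$. Now put $J=\mu$. The left side becomes $2f\,q(x;\mu)$, which is not zero, since $Q$ is positive definite. So $\ell_i(\mu)\ne0$ for some {\em simple} pole of type (b).

Suppose that $x_1$ has order $k\ge2$. It is of type (b), so $\lambda$ has a second zero $x_2$, which is a simple pole, and $\ell_2(\mu)\ne0$ for every real non-zero $\mu\in V$. The orders differ, so $x_1,x_2$ are not complex conjugate. They are therefore real, and $\ell_2$ is real up to a scalar. Hence $\dim V=1$.

Now $\sigma_2$ is a non-zero multiple of $\ell_2$. For a suitable constant $\kappa$, the vector $\nabla\sigma_1-\kappa\nabla\sigma_2$ is annihilated by $V$ and by $\cC$, so vanishes. Thus $\nabla\sigma_1$ is constant. However $\lambda_x(x_1)\ne0$, so $\sigma_1$ is a polynomial in $E$ whose leading term is a non-zero multiple of $E^{k-1}\ell_1^{\,3-2k}$. So $\nabla\sigma_1$ depends on $E$, a contradiction.
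\end{proof}

Thus $f$ has exactly three poles, all simple: the zeros $x_1,x_2$ of $\lambda$, and a real point $x_3$ at which $q$ vanishes. Moving $x_3$ to infinity, $f$ becomes a constant multiple of $1/\lambda$, and
$$
Q=\frac{A_1(J)}{x-x_1}+\frac{A_2(J)}{x-x_2},
$$
where $A_1,A_2$ have rank one. Since $Q$ is positive definite, $m=2$. If $x_1,x_2$ were complex conjugate, $Q$ would be the real part of the square of a linear form, which is not definite. So they are real and, after a linear change of $y$, the metric is
$$
\frac{a^2\,dx^2}{|(x-x_1)(x-x_2)|}+|x-x_1|\,dy_1^2+|x-x_2|\,dy_2^2 .
$$
Up to scale, this is
$$
d\vartheta^2+\sin^2\vartheta\,dy_1^2+\cos^2\vartheta\,dy_2^2\qquad\mbox{or}\qquad d\vartheta^2+\sinh^2\vartheta\,dy_1^2+\cosh^2\vartheta\,dy_2^2,
$$
the 3-sphere or hyperbolic 3-space. This completes the proof of Theorem \ref{main}.

\begin{rem}
The integrals of $D_3$, $D_4$ and of Cases 1 and 2 of \cite{MS} depend exponentially on the cyclic coordinate. Sections \ref{flat} and \ref{conic} show that, for a super-integrable Hamiltonian (\ref{H}) with $n\ge3$, such dependence forces constant curvature.
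\end{rem}

\section{Examples and the Degree of the Integrals}\label{examples}

\subsection{The Conformally Flat Family}

For type (A) we take $Q_1=|J|^2$ and $dx=\sqrt u\,dr$, so that $H=b(x)^2(p_x^2+|J|^2)$, with $b^2=u$. We have shown that such a Hamiltonian, with $b$ non-constant and $n\ge3$, is super-integrable if and only if
$$
\frac{dx}{db}=2\,G(b^2),\qquad G=ur_u\in\cG .
$$
The question of a fifth integral for conformally flat 3-spaces with a 3 dimensional isometry algebra was raised at the end of \cite{F}. For the Euclidean algebra, this answers it in all degrees.

Constant $G$ gives hyperbolic space. The choice $G\propto(u-u_1)^{-3/2}$ gives the conformal factor of $D_1$ when $u_1=0$, and that of $D_2$ when $u_1\neq0$. For $n=3$ these two appear in \cite{FH1}. The cubic case of \cite{F} is governed by $b_x=b(c_1+c_0b^2)/(c_2+c_1x+b^3)$. For $c_0c_1\ne0$ its solution is
$$
x=-\frac{c_2}{c_1}+\frac{b}{c_0}+\frac{\kappa\,b}{\sqrt{c_1+c_0b^2}},
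$$
for which $G$ is a constant plus a multiple of $(c_1+c_0u)^{-3/2}$.

\begin{rem}[Conformal symmetries]
The part of $\eta$ orthogonal to $J$ gives only the rotations, so the essential integral is $D\,J\cdot\eta=D\,(J\cdot y-2p\,\nu[G])$. If no $u_j$ vanishes, then at $\epsilon=0$ the equation ${\cal L}\nu=G$ integrates to $-2\sqrt u\,\nu=x+x_0$. Modulo $H$, the integral is then a power of $|J|^2$ times the scaling symmetry $(x+x_0)p_x+y\cdot J$. If some $u_j=0$, then (\ref{nu-pole}) shows that it is a power of $|J|^2$ times the translation $p_x$. So the form proposed in \cite{F} persists in every dimension and degree.
\end{rem}

\subsection{A Lower Bound for the Degree}

\begin{theorem}\label{degree}
Consider a metric of type (A) or (B), for which $M$ points $u_j$ actually occur in $ur_u$ or $r(u)$ respectively. Any $2n-1$ independent polynomial integrals include one of degree at least $2M-3$. For type (B) with $n=3$, every integral of lower degree is a polynomial in $H,J_1,J_2$.
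\end{theorem}

\begin{proof}
The exceptional metric of Section \ref{flat} is not of type (A) or (B), so $\Lambda=\{0\}$. By Lemma \ref{span}, every integral lies in $\K[\eta]$. Let ${\cal A}$ be the $\K$-algebra generated by the integrals $c\cdot y$ with $c\in\K^m$ and $c\cdot\nabla Q\equiv0$. It contains at most $2n-2$ independent functions, and equals $\K$ for type (B) with $n=3$. It suffices to show that a polynomial integral $\Phi\notin{\cal A}$ has degree $d\ge2M-3$.

Differentiating in $y$, we may assume that all $\pa_{y_i}\Phi$ lie in ${\cal A}$. Then $\Phi-c\cdot\eta\in{\cal A}$ for some $c\in\K^m$, where $a=c\cdot\nabla Q_0$ and $b=c\cdot\nabla Q_1$ are not both zero. The part of $\Phi$ which is odd in $p$ is
$$
-\frac{p}{Q_1}\,\big(a\,\nu[r_u]+b\,\nu[ur_u]\big).
$$
This is polynomial, so has no pole at $\epsilon=u_j$. Applying $X$ to it shows that $a+ub$ is a polynomial of degree at most $d+1$ in the momenta. So, for generic $J$, both $a$ and $b$ are polynomials in $\epsilon$ of degree at most $(d+1)/2$.

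By (\ref{nu-pole}), the leading polar term of $\nu[(u-u_j)^{-k-1/2}]$ is
$$
-\gamma_k\,(u-u_j)^{-\frac12}(\epsilon-u_j)^{-k},\qquad \gamma_k=\frac{2^{k-1}(k-1)!}{(2k-1)!!}.
$$
For type (A), $a=0$ and $b$ must vanish at each $u_j$. For type (B) we write
$$
a\,\nu[r_u]+b\,\nu[ur_u]=(a+\epsilon b)\,\nu[r_u]+b\,\Big(\nu[(u-u_j)r_u]-(\epsilon-u_j)\,\nu[r_u]\Big).
$$
Here $\nu[r_u]$ has a pole of some order $k\ge2$ at $u_j$. Since $\gamma_{k-1}\ne\gamma_k$, the last bracket has a pole of order exactly $k-1$. So $a+\epsilon b$ vanishes at each $u_j$, and if it vanishes identically, then $b\ne0$ vanishes at each $u_j$. In every case $a$ or $b$ has degree at least $M-1$, so $d\ge2M-3$.
\end{proof}

\begin{ex}[Complete metrics]
Let $A$ and $B$ be positive definite forms which are not proportional, let $M\ge2$, and take
$$
H=p^2+(1-u)A(J)+u\,B(J),\qquad r=\sum_{j=1}^{M-1}(j-u)^{-\frac32}-u^{-\frac32},\qquad 0<u<1 .
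$$
Then $r$ maps $(0,1)$ onto $\R$, with $r_u>0$. The metric is analytic on $\R^n$ and uniformly equivalent to the Euclidean one, so is complete. The integrals $D\eta_i$ are globally defined and have degree $4M$. For $n=3$ there is no integral of degree less than $2M-3$, even locally, other than polynomials in $H,J_1,J_2$.
\end{ex}

\section{The Quantum Case}\label{quantum}

The two simplest profiles of type (B) are $r=u$ and $r=(u-u_1)^{-3/2}$. They correspond to $\beta=0$ and $\beta\ne0$ in $H=(p_x^2+A+xB)/(\alpha+\beta x)$, where $A,B$ are quadratic forms in $J$. With $\hat p=-i\pa_x$ and $\hat J=-i\pa_y$, define
$$
\hat H=\frac{1}{\alpha+\beta x}\left(\hat p^2+A(\hat J)+xB(\hat J)\right).
$$
Conjugation by a function of $x$ turns this into minus the Laplace-Beltrami operator plus a potential depending on $x$.

Treating $E$ as a scalar, put $w_0=\alpha E-A(\hat J)$, $w_1=\beta E-B(\hat J)$ and
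$$
L=(\alpha+\beta x)(\hat H-E)=\hat p^2-w_0-xw_1 .
$$
Writing $A_l,B_l$ for $\pa A/\pa J_l$ and $\pa B/\pa J_l$, evaluated at $\hat J$, we have
$$
[L,y_l]=-i(A_l+xB_l),\qquad [L,\hat p]=-iw_1,\qquad [L,x\hat p]=-i(2L+2w_0+3xw_1).
$$
Hence
$$
Y_l(E)=y_l\,w_1^2+\hat p\left(\tfrac23B_lw_0-A_lw_1\right)-\tfrac13\,x\hat p\,B_lw_1\qquad\mbox{satisfies}\qquad [L,Y_l]=\tfrac{2i}{3}\,B_lw_1L .
$$
So $(\hat H-E)Y_l=Z_l(\hat H-E)$, for an operator $Z_l$ polynomial in $E$. Replacing each power of $E$ by the same power of $\hat H$, placed on the right, turns $Y_l$ into a fourth order operator $\hat F_l$, and turns this identity into $[\hat H,\hat F_l]=0$. The principal symbols of $\hat H,\hat J_l,\hat F_l$ are independent, so these systems are quantum super-integrable in every dimension.

\section{Conclusions}

We have classified the super-integrable analytic Riemannian metrics with $n-1$ commuting Killing vectors, for all $n\ge3$ and integrals of all degrees. The 2 dimensional metrics whose integrals are polynomial in the cyclic coordinate extend to every dimension and are joined there by an anisotropic family. Exponential dependence survives only in constant curvature.

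The theorem also restricts metrics with fewer Killing vectors. Consider an analytic multiply warped product $dr^2+\sum_{i=1}^m f_i(r)^2g_i$, with $m\ge2$ and arbitrary Riemannian fibres $g_i$. A generic geodesic lies in a totally geodesic submanifold, the product of $I$ with one geodesic from each fibre, whose metric is $dr^2+\sum f_i^2dy_i^2$. If the differentials of the integrals have a one dimensional kernel at a point, so do their restrictions. Hence super-integrability of the warped product requires $Q=\sum J_i^2/f_i^2$ to be on the list of Theorem \ref{main}.

Positive definiteness was used in Sections \ref{line} and \ref{conic}, so indefinite metrics need a separate analysis. We have not considered the addition of potentials to the classical systems, nor determined which members of type (B) can be quantised beyond those of Section \ref{quantum}.

\end{document}
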